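\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}{Corollary}[section]
\newtheorem{te}[cor]{Theorem}
\newtheorem{p}[cor]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Isomorphisms of metric ultraproducts]{Isomorphisms of metric ultraproducts of classical groups are type-preserving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

$\mathbf{Abstract.}$ We show that a metric ultraproduct of finite simple classical groups of unbounded rank, viewed as an abstract group, determines its field and its type. The only coincidence is between orthogonal and symplectic groups in characteristic two. This answers a question of Thom and Wilson. The proof also gives, in ZFC, continuum many universal linear sofic groups over every field.

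\tableofcontents

\section{Introduction}

The isomorphism problem for metric ultraproducts of finite simple groups was raised by Thom and Wilson in \cite{TW}. They separated alternating groups from classical groups and recovered the limit characteristic. They then asked whether ultraproducts of classical groups of different types can be isomorphic. Schneider \cite{Sc} separated fields of bounded size from fields of unbounded size. For a fixed field $\mathbb F_q$ he recovered $q$ and the type, up to a possible isomorphism between the symplectic and the orthogonal ultraproduct. That case remained open, as did the type problem for unbounded fields.

Here we answer the question in all cases. Theorem \ref{main} shows that the abstract group determines the type, the ultraproduct of the fields, and the limit of $\log n_k$ modulo $\log\ell$. Here $n_k$ are the dimensions and $\ell$ is any odd prime other than the characteristic. We do not claim that these invariants are complete.

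For general linear groups the fields may be arbitrary. We obtain $2^{\aleph_0}$ non-isomorphic universal linear sofic groups, and as many rank ultraproducts of matrix rings, over any field. The earlier non-isomorphism theorems for these objects, due to Arzhantseva and P\u aunescu \cite{AP} and to Lupini \cite{Lu}, assume that the Continuum Hypothesis fails.

Our starting point is the idea of P\u aunescu \cite{Pa} that products of conjugacy classes recover the metric of an ultraproduct, so that abstract isomorphisms must respect it. We use this to transport a discrete subgroup through an isomorphism, and we recognize the image as an ultraproduct of representations of finite groups. This second strategy was introduced by Alekseev and Thom \cite{AT1} for symmetric groups. Tracial matrix ultraproducts were recently distinguished by Ando and Goldbring \cite{AG} and by Alekseev and Thom \cite{AT2}; in \cite{AG} the dimension is likewise read off from a definable group. Those proofs use spectral gap and averaging in Hilbert space, which are unavailable for the rank over a finite field. Sections 2 and 3 provide substitutes.

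\subsection{Notation}

Let $\omega$ be a free ultrafilter on $\mathbb N$, let $K_k$ be fields, and let $V_k$ be $K_k$-vector spaces of dimensions $n_k\to_\omega\infty$. Put $\K=\prod_\omega K_k$. Limits and the symbols $o,O$ refer to $\omega$. Statements about $k$ are meant for $\omega$-almost all $k$, and we often omit $k$ from sequences of integers.

For subspaces put $\dist(A,B)=\dim(A+B)-\dim(A\cap B)$. A \emph{space} is a sequence $W=(W_k)$ of $K_k$-vector spaces of dimension $O(n_k)$. We write $\dim_\omega$, $\rk_\omega$, $\dist_\omega$ for the limits of $\dim/n_k$, $\rk/n_k$, $\dist/n_k$. A \emph{map} between spaces is a sequence of linear maps, modulo sequences with $\rk_\omega=0$. A \emph{subspace} is a sequence of subspaces, modulo $\dist_\omega=0$.

Kernels, images, quotients, sums and intersections are computed coordinatewise and obey the usual rules. The subspaces of a space form a complete metric space on which sum and intersection are continuous. In particular, monotone sequences converge.

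\subsection{The ultraproducts}

We consider four \emph{types}. In the \emph{linear} type the fields are arbitrary and there is no form; ``isometry'' then means linear isomorphism and ``orthogonal sum'' means direct sum. In the \emph{unitary}, \emph{symplectic} and \emph{orthogonal} types, $K_k$ is finite and $V_k$ carries a non-degenerate hermitian, alternating or symmetric form, respectively. In the orthogonal type $|K_k|$ is odd.

Let $\tilde G=\tilde G(V)$ be the group of invertible maps $g:V\to V$, with $g^*g=1$ if there is a form. Each such map is represented by isometries: apply Witt's theorem to the restriction of $g_k$ to $\ker(g_k^*g_k-1)$. In the linear type, $\tilde G$ is the universal linear sofic group. Let $G=G(V)$ be the quotient of $\tilde G$ by its scalars, with the invariant length
\[\|g\|=\lim_{k\to\omega}\ \min_{\lambda\in K_k^*}\frac{\rk(g_k-\lambda)}{n_k}.\]

Every isometry is within bounded rank of the commutator subgroup. So over finite fields $G$ is the metric ultraproduct of the corresponding simple groups. Orthogonal groups in characteristic two give the symplectic ultraproducts. Indeed, if $g$ preserves the polarization of a quadratic form $Q$, then $Q\circ g-Q$ is the square of a linear form. By Witt's theorem, $g$ agrees on a hyperplane with an isometry of $Q$.

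Call $g\in G$ \emph{short} if $\|g\|<1/4$. It then has a unique lift to $\tilde G$ with $\rk_\omega(g-1)=\|g\|$, and we identify $g$ with this lift. Since $\rk_\omega(\lambda-1)=1$ for scalars $\lambda\ne1$, a subgroup of short elements lifts to a subgroup. For the same reason, if $y\in G$ commutes with a short element, then their lifts commute.

Throughout, $\Phi:G\to G'$ is an isomorphism of abstract groups, where $G'$ is built in the same way from data $\omega',K_k',V_k',n_k'$. We fix an odd prime $\ell$ that is invertible in $\K$ and in $\K'$.

\subsection{Recovering the metric from conjugacy classes}

\begin{p}\label{covering}
There is an absolute constant $c_0$ such that, for $1\neq g\in G$, every element of $G$ is a product of at most $c_0/\|g\|$ conjugates of $g^{\pm1}$.
\end{p}
\begin{proof}
By \cite[Theorem 1.1]{LS}, a non-trivial conjugacy class $C$ of a non-abelian finite simple group $H$ satisfies $C^m=H$ once $m$ exceeds an absolute multiple of $\log|H|/\log|C|$. For classical groups, $\log|C|/\log|H|$ is Lipschitz equivalent to the projective rank length; see \cite{LS,ST,NST}. This settles finite fields.

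For the linear type over arbitrary fields we work in $GL_n$. Let $Y$ be maximal with $Y\cap gY=0$ and put $T=Y+gY$. Then $gv\in T+K_kv$ for all $v\notin T$. So on a complement of $T$ the map $g$ is a scalar modulo $T$, and $n\|g\|\leqslant 4\dim Y$. Shrink $Y$ to dimension $\lfloor n\|g\|/4\rfloor$. Choose $u$ with image $Y$ that vanishes on $Y+gY+g^{-1}Y$. Then
\[g(1+u)g^{-1}(1+u)^{-1}=1+N,\qquad N=gug^{-1}-u,\]
where $N^2=0$ and $\rk N\geqslant\dim Y$.

Call $1+N$ elementary if $N^2=0$. Its conjugacy class depends only on $\rk N$. Every square matrix of size at least two is a sum of two invertible ones. Hence every elementary matrix is a product of $O(1/\|g\|)$ conjugates of the commutator above.

Finally, we may take $n$ even. A bounded number of elementary $2\times2$ block operations brings any invertible matrix to the form $\mathrm{diag}(a,1)$. After a change of rank one, $a$ is a commutator \cite{Th}. By Whitehead's lemma, $\mathrm{diag}(a,1)$ is then a bounded product of elementary matrices.
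\end{proof}

\begin{cor}\label{lipschitz}
The group $G$ is simple. There is an absolute constant $c\geqslant1$ such that $\Phi$ and $\Phi^{-1}$ are $c$-Lipschitz.
\end{cor}
\begin{proof}
Simplicity is immediate. The group $G'$ contains a unipotent element of length $1/2$. Writing it as a product of conjugates of $\Phi(g)^{\pm1}$ gives $1/2\leqslant c_0\|\Phi(g)\|/\|g\|$. The other bound is symmetric.
\end{proof}

Let $z$ be a short element of order $\ell$. Then $V$ is the orthogonal sum of $V^z=\ker(z-1)$ and the \emph{support} $V_z=\im(z-1)$, and $\dim_\omega V_z=\|z\|$. After discarding radicals, this is represented by orthogonal decompositions of the $V_k$. Let $\Gamma(z)$ be the group of elements of $\tilde G$ that commute with $z$ and are the identity on $V^z$. They have length at most $\|z\|$, so we regard $\Gamma(z)$ as a subgroup of $G$.

\begin{p}\label{corner}
If $\|z\|<1/(4c^2)$, then $\Phi(\Gamma(z))=\Gamma(\Phi(z))$.
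\end{p}
\begin{proof}
The centralizer $C_G(z)$ is the image of $\Gamma(z)\times\tilde G(V^z)$. So $C_G(z)/\Gamma(z)$ is the simple group $G(V^z)$. A normal subgroup of $C_G(z)$ that is not contained in $\Gamma(z)$ maps onto this quotient, and thus contains an element of length at least $\frac34\cdot\frac12$. Therefore $\Gamma(z)$ is the largest normal subgroup of $C_G(z)$ consisting of short elements. The same holds for $\Phi(z)$. By Corollary \ref{lipschitz}, both $\Phi(\Gamma(z))$ and $\Phi^{-1}(\Gamma(\Phi(z)))$ consist of short elements, which gives the two inclusions.
\end{proof}

As in \cite{Pa}, the constant disappears when we cut an element into many small pieces. Call $z$ \emph{divisible} if, for arbitrarily large $N\in\mathbb N$, the space $V_z$ is an orthogonal sum of $N$ isometric $\langle z\rangle$-modules.

\begin{p}\label{length}
If $z$ is divisible and $\|z\|<1/(4c^2)$, then $\|\Phi(z)\|\leqslant\|z\|$.
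\end{p}
\begin{proof}
Put $\tau=\|z\|$. Write $z$ as a product of $N$ conjugates of an element $z_0$ of order $\ell$ and length $\tau/N$. The space $V$ contains an orthogonal sum of at least $N/\tau-2$ copies of $V_{z_0}$. These give commuting conjugates of $z_0$ whose groups $\Gamma(\cdot)$ pairwise intersect trivially. By Proposition \ref{corner}, their images under $\Phi$ have the same properties.

Let $a,b$ be two of the images. The map equal to $a$ on $V'_a\cap V'_b$ and to $1$ on $V'^a+V'^b$ lies in $\Gamma(a)\cap\Gamma(b)$, so $V_a'\cap V_b'=0$. Thus the commuting projections onto the supports have pairwise zero products, and $(N/\tau-2)\|\Phi(z_0)\|\leqslant1$. It follows that $\|\Phi(z)\|\leqslant N/(N/\tau-2)$. Let $N\to\infty$.
\end{proof}

\section{A theorem about approximate representations}

The principle that an almost invariant subspace is close to an invariant one is due to Wagner \cite{Wa}; see also \cite{BW,KP,PR}. We first prove the version we need, claiming no novelty for it. A function $f$ is \emph{submodular} if $f(A+B)+f(A\cap B)\leqslant f(A)+f(B)$. The next two statements hold both for spaces and for finite-dimensional vector spaces.

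\begin{p}\label{minimizer}
Let $f$ be a bounded continuous submodular function on a non-empty closed lattice of subspaces. Then $f$ attains its minimum, and there is a largest minimizer.
\end{p}
\begin{proof}
Normalize so that $\inf f=0$. Then $f(A+B)\leqslant f(A)+f(B)$. If $f(T_i)\leqslant2^{-i}$, then $\lim_i\lim_j(T_i+\dots+T_j)$ is a minimizer. Minimizers are closed under sums and limits. So there is one of maximal dimension, and it contains the others.
\end{proof}

\begin{cor}\label{fixed}
Let an amenable group $H$ act by invertible maps. If $Y$ is a subspace with $\dist(hY,Y)\leqslant\delta$ for all $h\in H$, then there is an invariant subspace within $2\delta$ of $Y$.
\end{cor}
\begin{proof}
Using an invariant mean, put $f(T)=\mathbb E_h\dist(T,hY)$. This function is invariant and submodular, so its largest minimizer $T$ is invariant. Moreover $\dist(T,Y)\leqslant f(T)+f(Y)\leqslant2\delta$.
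\end{proof}

Let $H=\prod_\omega H_k$ be an algebraic ultraproduct of metabelian groups. An \emph{$H$-module} is a space $W$ with an action of $H$ induced by functions $\phi_k:H_k\to\End(W_k)$. The $\phi_k$ need only be multiplicative up to rank $o(n_k)$. The module is \emph{exact} if it is isomorphic to one for which the $\phi_k$ are representations.

\begin{cor}\label{exact}
\begin{enumerate}
\item Submodules and quotients of exact modules are exact.
\item If two modules are given by semisimple representations of the $H_k$, then every $H$-map between them is represented by $H_k$-maps.
\end{enumerate}
\end{cor}
\begin{proof}
If the $\phi_k$ are representations and $Y$ is a submodule, then $\max_{h\in H_k}\dist(hY_k,Y_k)=o(n_k)$. By Corollary \ref{fixed}, $Y$ is represented by invariant subspaces. This proves (1).

For (2), apply this to the graph in $W\oplus\tilde W$ of a map $W\to\tilde W$. An invariant complement of $Y_k\cap\tilde W_k$ in $Y_k$ is the graph of an $H_k$-map defined on a submodule of codimension $o(n_k)$. Extend it by zero on an invariant complement.
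\end{proof}

\begin{te}\label{lifting}
Let $E=\prod_\omega E_k$ with $E_k$ metabelian, and let $W$ be an $E$-module. Suppose that, for some $\theta>0$, every non-zero submodule and every non-zero quotient of $W$ has dimension at least $\theta$. Let
\[1=H_{k,0}\leqslant H_{k,1}\leqslant\dots\leqslant H_{k,m_k}=H_k\]
be normal subgroups of $E_k$ with uniformly bounded successive indices. Then $W$ is exact as a module over $\prod_\omega H_k$.
\end{te}
\begin{proof}
Define
\[\vp_k(i)=\min_\rho\max_{h\in H_{k,i}}\frac1{n_k}\rk\big((\phi_k(h)\oplus1)-\rho(h)\big),\]
where $\rho$ runs over the representations of $H_{k,i}$ on $W_k\oplus K_k^{n_k}$. For a sequence $i=(i_k)$ put $\vp(i)=\lim\vp_k(i_k)$ and $H(i)=\prod_\omega H_{k,i_k}$. If $\vp(i)=0$, then $W$ is exact over $H(i)$ by Corollary \ref{exact}.

Call a pair $Y_1\subset Y_2$ of $H(i)$-submodules of $W$ \emph{good} if $Y_2/Y_1$ is exact. Its \emph{cost} is $\dim_\omega Y_1+\dim_\omega W/Y_2$. Given a good pair, let $\rho$ be the quotient action on a complement of $Y_1$ in $Y_2$, and let it be trivial on $Y_1$ and on a complement of $Y_2$. The summand $K_k^{n_k}$ absorbs discrepancies of dimension $o(n_k)$. This shows that $\vp(i)$ is at most the cost of any good pair.

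We claim that $\vp(i)<\theta/4$ implies $\vp(i)=0$. Let $\tilde W$ be the exact module realizing $\vp(i)$. Each element of $H(i)$ moves the graph of the inclusion $W\to\tilde W$ by at most $2\vp(i)$. So there is an invariant $Y\subset W\oplus\tilde W$ within $4\vp(i)$ of this graph. Let $Y_1=Y\cap W$ and let $Y_2$ be the projection of $Y$ to $W$. Then $Y_2/Y_1$ is a subquotient of $\tilde W$, so the pair is good. Its cost is at most $4\vp(i)<\theta$.

View good pairs as subspaces $Y_1\oplus Y_2$ of $W\oplus W$. They form a lattice, since $(Y_2+Y_2')/(Y_1+Y_1')$ is a quotient of $Y_2/Y_1\oplus Y_2'/Y_1'$ and $(Y_2\cap Y_2')/(Y_1\cap Y_1')$ embeds in it. This lattice is $E$-invariant because the $H_{k,i}$ are normal. By Proposition \ref{minimizer}, the cost has a largest minimizer on its closure. That minimizer is $E$-invariant and has cost less than $\theta$, hence cost zero. So there are good pairs of arbitrarily small cost, and the claim follows.

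Since $\vp(0)=0$, there is a largest $i_k$ with $\vp_k(i_k)\leqslant\theta/5$. By the claim, $W$ is exact over $H(i)$. Suppose that $i_k<m_k$. As an $H(i+1)$-module, $W$ is a quotient of the module induced from its restriction to $H(i)$. The index is bounded, so the induced module is a space, and it is exact. Hence $\vp(i+1)=0$, contradicting the choice of $i_k$.
\end{proof}

\section{Defining cyclic groups by equations}

A set $D\subset G$ is \emph{internal} if there are non-empty sets $D_k$ of isometries such that $D$ consists of the classes of all sequences in $\prod_kD_k$. Internal sets are closed, and the distance to an internal set is computed coordinatewise. In this section we find cyclic groups whose ultraproducts remain internal after applying $\Phi$. The first proposition is a standard definability argument.

\begin{p}\label{transfer}
Let $v,u_1,u_2,\ldots$ be words in one variable with constants in $G$. If
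\[D=\{v(y):u_i(y)=1\text{ for all }i\}\]
is internal, then so is $\Phi(D)$.
\end{p}
\begin{proof}
For each $\eta>0$ there is $N$ such that $v(y)$ is within $\eta$ of $D$ whenever $\|u_i(y)\|\leqslant1/N$ for all $i\leqslant N$. Otherwise, as $D$ is internal, a diagonal sequence would give an exact solution $y$ with $v(y)\notin D$. By Corollary \ref{lipschitz}, the same property holds for $\Phi(D)$ and the transported words $v',u_i'$.

Choose representatives of the constants. Let $D'_N$ be the internal set with coordinates $\{v'(y):\|u_i'(y)\|\leqslant 1/N\text{ for }i\leqslant N\}$. These sets contain $\Phi(D)$ and converge to it in the Hausdorff distance. A metric ultraproduct of Hausdorff pseudometric spaces is complete, so they also converge to an internal set. Both limits are closed, hence equal.
\end{proof}

We need monotone expanders and matrices with small approximate centralizer.

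\begin{te}[Bourgain--Yehudayoff \cite{BY}]
There are $s_0\in\mathbb N$ and $\kappa>0$ with the following property. For every large $w$ there are strictly increasing partial maps $\psi_1,\ldots,\psi_{s_0}$ of $[w]=\{0,\ldots,w-1\}$ such that $|\bigcup_s\psi_s(A)|\geqslant(1+\kappa)|A|$ whenever $|A|\leqslant w/2$.
\end{te}

We add the inverse maps to the list. Then for every $A\subset[w]$,
\begin{equation}\label{expansion}
\sum_s|\psi_s(A)\setminus A|\geqslant\kappa\min(|A|,w-|A|).
\end{equation}

\begin{p}\label{generic}
For every field $L$ and $w\geqslant2$ there are $b_1,\ldots,b_{16}\in M_w(L)$ such that all $y\in M_w(L)$ satisfy
\[\min_{\lambda\in L}\rk(y-\lambda)\leqslant8\max_s\rk(yb_s-b_sy).\]
\end{p}
\begin{proof}
Let $\rho\geqslant1$ be the left side. Every eigenspace of $y$ over $\bar L$ has dimension at most $\max(w-\rho,w/2)$. So the centralizer of $y$ has codimension at least $\rho w/2$.

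Suppose that $|L|=q$. There are at most $q^{\rho w/4}$ matrices of rank at most $\rho/8$. Hence a random $b$ has $\rk(yb-by)\leqslant\rho/8$ with probability at most $q^{-\rho w/4}$. There are at most $q^{2\rho w+1}$ choices for $y$. So a random tuple fails with probability at most $\sum_{\rho\geqslant1}q^{1-2\rho w}<1$.

If $L$ is infinite, the same count with dimensions over $\bar L$ shows that the bad tuples are not Zariski dense. The $L$-points are dense, so a good tuple exists.
\end{proof}

Let $w=w_k$ be prime to $6$ and invertible in $K_k$, with $0<\lim w^2/n_k<\infty$. The ring $\Lambda=K_k[X]/(X^w-1)$ is a product of fields. Let $W_k=\Lambda^w$, with basis $e_{i,j}=X^je_i$ for $i,j\in[w]$. We use the following maps of $W$; a basis vector for which no value is given is sent to zero.
\begin{itemize}
\item $x$ is multiplication by $X$.
\item $a_se_{i,j}=e_{\psi_s(i),j}$.
\item $a_+e_{i,j}=e_{i,i+j}$ if $i+j<w$, and $a_-e_{i,j}=e_{i,i+j-w}$ if $i+j\geqslant w$.
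\item $\pi e_{i,j}=e_{i,j}$ if $j<w/10$.
\item $\delta_q(X^je_i)=X^{qj}e_i$ for $q=2,3$.
\item $b_1,\ldots,b_{16}\in M_w(\Lambda)$ satisfy Proposition \ref{generic} over each factor of $\Lambda$.
\end{itemize}
Let $\mathcal A$ consist of the $a_s$ and $a_\pm$, and put
\[\mathcal F=\mathcal A\cup\{b_1,\ldots,b_{16},\pi,x\}\cup\{x^{\lfloor w/N\rfloor}:N\geqslant1\}.\]
For an integer $t$, the additive commutator of $x^t$ with any of these maps has rank at most $2|t|w$. So $x^t$ commutes with $\mathcal F$ whenever $t=o(w)$.

The next proof uses the leading term argument of Dvir and Shpilka \cite{DS}.

\begin{p}\label{division}
A map of $W$ that commutes with $\mathcal A$ is zero or invertible.
\end{p}
\begin{proof}
Its image $Y$ is $\mathcal A$-invariant. Order $[w]^2$ lexicographically and let $\Sigma$ be the set of leading indices of non-zero vectors of $Y_k$. Then $|\Sigma|=\dim Y_k$. Each $a\in\mathcal A$ comes from a strictly increasing partial map $\psi$ of $[w]^2$. So $\Sigma\cup\psi(\Sigma)$ consists of leading indices of $Y_k+aY_k$, and $|\psi(\Sigma)\setminus\Sigma|=o(w^2)$.

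Apply \eqref{expansion} for each fixed $j$. It shows that $\Sigma$ differs in $o(w^2)$ points from a set $[w]\times J$. The maps $a_\pm$ now give, with addition modulo $w$,
\[|J|(w-|J|)=\sum_{i\in[w]}|(J+i)\setminus J|=o(w^2).\]
Hence $Y=0$ or $Y=W$.
\end{proof}

\begin{p}\label{monomial}
Let $y$ be an invertible map of $W$ that commutes with $\mathcal F$ and satisfies $\delta_qy\delta_q^{-1}\in\K^*y^q$ for $q=2,3$. Then $y=\mu x^t$ with $\mu\in\K^*$ and $t=o(w)$.
\end{p}
\begin{proof}
We first show that $y$ commutes with $x^t$ for every sequence $t$. The function $r(t)=\rk(y_kx^t-x^ty_k)$ is subadditive and $r(1)=o(w^2)$. Fix $0<\eta<1$. Let $t_0$ be the least positive integer with $r(t_0)\geqslant\eta w^2$, or $t_0=w$ if there is none.

If $t_0=o(w)$, then $yx^{t_0}-x^{t_0}y$ commutes with $\mathcal A$ and has rank exactly $\eta\dim_\omega W$. This contradicts Proposition \ref{division}. So $t_0>w/N$ for some $N\in\mathbb N$. Every $t\in[w]$ is a bounded multiple of $\lfloor w/N\rfloor$ plus a remainder smaller than $t_0$. Thus $r(t)\leqslant\eta w^2+o(w^2)$, and $\eta$ was arbitrary.

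By Corollary \ref{exact}(2) we may take $y_k$ to be $\Lambda$-linear. By the choice of the $b_s$ we may then take it to be multiplication by some $f\in\Lambda$. As $y$ is invertible, $f$ vanishes at only $o(w)$ of the $w$-th roots of unity.

On $\Lambda$, the map $f\pi-\pi f$ has rank $o(w)$. So it kills a non-zero polynomial $Q$ of degree $o(w)$. Then $fQ=\pi(fQ)$ is represented by a polynomial $P\neq0$ of degree less than $w/10$.

Choose $q\in\{2,3\}$ different from the characteristic. For some $\lambda\in K_k^*$ we have $f(\xi^q)=\lambda f(\xi)^q$ at all but $o(w)$ of the $w$-th roots of unity $\xi$. The polynomial
\[P(X^q)Q(X)^q-\lambda P(X)^qQ(X^q)\]
therefore has $w-o(w)$ zeros. Its degree is less than $w/2$, so it is zero. Thus $R=P/Q$ satisfies $R(X^q)=\lambda R(X)^q$. In $\bar K_k^*$, the left side has $q$ times as many distinct zeros and poles as the right side. So there are none, and $R=\mu X^t$ with $|t|<w/10$. Hence $y=\mu x^t$. Finally, $X^t\pi-\pi X^t$ has rank $2|t|$ on $\Lambda$, which forces $t=o(w)$.
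\end{proof}

We now place these equations inside $G$. Take decompositions
\begin{equation}\label{levi}
V_k=V_+\oplus V_-\oplus V_1,\qquad\dim_\omega(V_+\oplus V_-)<1/4.
\end{equation}
In the linear type $V_-=0$. In the other types $V_+$ and $V_-$ are totally isotropic and dual to each other, and $V_1=(V_+\oplus V_-)^\perp$. For an invertible map $g$ of $V_+$, let $\iota(g)$ be the short element that acts as $g$ on $V_+$, contragrediently on $V_-$, and trivially on $V_1$.

\begin{te}\label{cyclic}
Identify the space $V_+$ with $W\otimes K_k^r$, for a fixed $r\geqslant3$. Let $g_k\in GL_w(K_k)$ have order $o(w)$ and act $\Lambda$-linearly on $W_k$. Let $D$ be the group of all $\iota(g^t\otimes1)$, where $t$ is any sequence of integers. Then $\Phi(D)$ is internal.
\end{te}
\begin{proof}
Let $\epsilon_{\alpha\beta}$ be the matrix units of size $r$. Consider the following countable system of equations in $y\in G$:
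\begin{itemize}
\item $y$ commutes with $\iota(1+f\otimes\epsilon_{\alpha\beta})$ for $f\in\mathcal F\cup\{1\}$ and $\alpha\neq\beta$;
\item $\iota(\delta_q\otimes1)\,y\,\iota(\delta_q\otimes1)^{-1}=y^q$ for $q=2,3$.
\end{itemize}
Every $\iota(x^t\otimes1)$ with $t=o(w)$ is a solution.

Conversely, lift a solution $y$ to $\tilde G$. It commutes with $\nu_{\alpha\beta}=\iota(1+1\otimes\epsilon_{\alpha\beta})-1$. For distinct $\alpha,\beta,\gamma$, the product $\nu_{\alpha\beta}\nu_{\beta\gamma}$ is $\epsilon_{\alpha\gamma}$ on $V_+$ and zero on the other summands. The reverse product is $\epsilon_{\gamma\alpha}$ on $V_-$ and zero on the other summands. So $y$ preserves \eqref{levi}, and $y=\iota(y_0\otimes1)y_1$ with $y_1$ acting only on $V_1$. The map $y_0$ satisfies the hypotheses of Proposition \ref{monomial}. Hence $y_0=\mu x^t$ with $t=o(w)$.

Define $h$ on $W$ by $h(X^jv)=X^jg^jv$ for $v\in K_k^w$ and $j\in[w]$. Then $x^{-t}hx^th^{-1}$ agrees with $g^t$ on $X^jK_k^w$ whenever $j+t\in[w]$. For our solution it follows that
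\[y^{-1}\,\iota(h\otimes1)\,y\,\iota(h\otimes1)^{-1}=\iota(g^t\otimes1).\]
Since $g$ has order $o(w)$, the exponents $t=o(w)$ give all of $D$. As $D$ is internal, Proposition \ref{transfer} applies.
\end{proof}

\section{Transporting an irreducible representation}

Let $A_j=C_j\rtimes U_j$, where $C_j=\mathbb Z/\ell^j$ and $U_j=\Aut(C_j)$. Both factors are cyclic. Let $\zeta\in C_j$ have order $\ell$. Over a field $K$ in which $\ell$ is invertible, let $S_j$ be the image of $\zeta-1$ in the permutation module $K[C_j]$. It has dimension $m=(\ell-1)\ell^{j-1}$. The standard symmetric or hermitian form restricts to a non-degenerate invariant form on it.

Over $\bar K$, the module $S_j$ is the sum of the faithful characters of $C_j$, which $U_j$ permutes simply transitively. So it is absolutely irreducible. The quotient of $K[A_j]$ by the central element $1+\zeta+\dots+\zeta^{\ell-1}$ has dimension $m^2$, and therefore equals $\End(S_j)$.

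For $\mathbf j=(j_1,\ldots,j_4)$ put $A_{\mathbf j}=\prod_iA_{j_i}$ and $S_{\mathbf j}=\bigotimes_iS_{j_i}$. Let $\zeta_1,\ldots,\zeta_4$ be the four copies of $\zeta$. The description above gives three facts.
\begin{enumerate}
\item[(S1)] A representation of $A_{\mathbf j}$ in which no $\zeta_i$ has a non-zero fixed vector is of the form $S_{\mathbf j}\otimes M$, with trivial action on $M$.
\item[(S2)] If $1\ne g\in A_{\mathbf j}$, then $\rk(g-1)\geqslant\frac12\dim S_{\mathbf j}$. Indeed, either $g$ moves every character line, or $g\in\prod_i C_{j_i}$ and it is trivial on at most a fraction $1/(\ell-1)$ of them.
\item[(S3)] As a $\langle\zeta_1\rangle$-module, $S_{\mathbf j}$ is an orthogonal sum of $\ell^{j_1+\dots+j_4-4}$ isometric modules of dimension $(\ell-1)^4$. They are indexed by the cosets of $\langle\zeta_1,\ldots,\zeta_4\rangle$ in $\prod_iC_{j_i}$.
\end{enumerate}

Put $r=3(\ell-1)$. Let $d=r$ in the linear type and $d=2r$ otherwise. Let $j=j_k$ be maximal with $dm^4\leqslant n_k/(5c^3)$, and put $\mathbf j=(j,j,j,j)$. Choose \eqref{levi} with $V_+=S_{\mathbf j}\otimes K_k^r$. Let $E\subset G$ be the image of $\prod_\omega A_{\mathbf j}$ under $g\mapsto\iota(g\otimes1)$, and let $z_i$ be the image of $\zeta_i$.

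All the $z_i$ have support $V_+\oplus V_-$. By (S1) this is $S_{\mathbf j}\otimes M$ with $\dim M=d$. We have
\[\tau:=\|z_1\|=\lim\frac{dm^4}{n_k}\in\Big(0,\frac1{5c^3}\Big].\]
Put $E'=\Phi(E)$ and $z_i'=\Phi(z_i)$. The group $E'$ consists of short elements. Since $z_i\in\Gamma(z_{i'})$ for all $i,i'$, Proposition \ref{corner} shows that the $z_i'$ have a common support $W'$. It is $E'$-invariant because $\langle z_1'\rangle$ is normal in $E'$.

\begin{p}\label{pseudofinite}
The group $E'$ is an algebraic ultraproduct of metabelian groups $E_k'$, and $W'$ is an $E'$-module in the sense of Section 2. The images of the four copies of $\prod_\omega C_j$ and of $\prod_\omega U_j$ are ultraproducts of subgroups of the $E_k'$.
\end{p}
\begin{proof}
Take one of these eight groups. Write $S_{\mathbf j}=K_k^{m^2}\otimes K_k^{m^2}$ so that it acts on the first factor. Choose $w$ prime to $6$ and invertible in $K_k$, with $m^2\leqslant w<m^2+12$. Up to dimension $o(n_k)$ we may identify $S_{\mathbf j}$ with $K_k^w\otimes\Lambda$. The cyclic groups have order at most $\ell^j=o(w)$. By Theorem \ref{cyclic}, all eight images are internal. So their product $E'$ is internal, say with coordinates $D_k$.

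By (S2), distinct elements of $E'$ are at distance at least $\sigma=\tau/(2c)$. Let $E_k'$ be a maximal $\sigma/2$-separated subset of $D_k$. The algebraic ultraproduct of the sets $E_k'$ maps bijectively onto $E'$, and internal subsets of $E'$ correspond to ultraproducts of subsets. For almost all $k$, each product of two elements of $E'_k$ lies within $\sigma/5$ of a unique element of $E_k'$. This defines a multiplication on $E_k'$ whose ultraproduct is that of $E'$. The group-theoretic assertions follow from \L o\'s's theorem. The functions $\phi_k$ are obtained by compressing the short lifts to $W_k'$.
\end{proof}

Products of conjugates also allow us to verify the main hypothesis of Theorem \ref{lifting}.

\begin{p}\label{gap}
Every non-zero submodule and every non-zero quotient of $W'$ has dimension at least $\theta=\tau/(4cd)$.
\end{p}
\begin{proof}
Let $B\neq1$ be a subgroup of $\Gamma(z_1)$ normalized by $E$. We first show that
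\begin{equation}\label{large}
\beta:=\sup_{b\in B}\|b\|\geqslant\frac{\tau}{2d}.
\end{equation}
For a subspace $I\subset S_{\mathbf j}\otimes M$ consider
\[f(T)=\frac{\dim I\cdot\dim T}{m^4}-\mathbb E_{g\in A_{\mathbf j}}\dim(T\cap gI).\]
This function is submodular and invariant, so it has an invariant minimizer. A non-zero invariant subspace has dimension at least $m^4$, so $f\geqslant0$. In particular $\mathbb E_g\dim(I\cap gI)\leqslant(\dim I)^2/m^4$. The same holds in the dual representation.

For $b\in B$, represent $b-1$ by an endomorphism $u$ of $S_{\mathbf j}\otimes M$ of rank $s$. Let $I$ and $J$ be the images of $u$ and of its transpose. For a suitable $g\in A_{\mathbf j}$ we get
\[\rk(u-gug^{-1})\geqslant2s-\dim(I\cap gI)-\dim(J\cap gJ)\geqslant2s-\frac{2s^2}{m^4}.\]
As $b^{-1}gbg^{-1}\in B$, it follows that $\beta\geqslant2\|b\|-2d\|b\|^2/\tau$. Letting $\|b\|\to\beta$ proves \eqref{large}.

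By Proposition \ref{corner} and Corollary \ref{lipschitz}, the supremum of the lengths in any non-trivial subgroup of $\Gamma(z_1')$ normalized by $E'$ is then at least $2\theta$. Let $Y$ be a submodule of $W'$. We use that $z_1'$-invariant subspaces have $z_1'$-invariant complements, by averaging.

Suppose that $G'$ has linear type. The elements $b\in\Gamma(z_1')$ with $\im(b-1)\subset Y$ form a subgroup normalized by $E'$. If $Y\ne0$ it is non-trivial: take $z_1'$ on $Y$ and the identity on an invariant complement. So $\dim_{\omega'}Y\geqslant2\theta$. If $Y\ne W'$, the subgroup acting trivially on $Y$ gives $\dim_{\omega'}W'/Y\geqslant2\theta$ in the same way.

In the other types take orthogonal complements inside $W'$, and let $Y\neq0$. Put $Y_0=Y\cap Y^\perp$ and let $Z$ be a $z_1'$-invariant complement of $Y_0^\perp$. Then $T=Y\oplus Z$ is non-degenerate and $Y^\perp=Y_0\oplus T^\perp$. The elements of $\Gamma(z_1')$ that preserve $Y$ and act trivially on $(Y+Y^\perp)/Y$ form a subgroup normalized by $E'$. They have length at most $2\dim_{\omega'}Y$. This subgroup contains the map equal to $z_1'$ on $T$ and to the identity on $T^\perp$, so it is non-trivial. Hence $\dim_{\omega'}Y\geqslant\theta$. For quotients, apply this to $Y^\perp$.
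\end{proof}

\begin{te}\label{model}
For some sequence $\mathbf j'$ we have $E_k'\cong A_{\mathbf j'}$ and $W'\cong S_{\mathbf j'}\otimes M'$, where $z_i'$ corresponds to $\zeta_i$ and $\dim M'$ is constant.
\end{te}
\begin{proof}
By \L o\'s's theorem, $E'_k$ is a direct product of four groups $C\rtimes U$ with $C$ and $U$ abelian. Write $C$ additively and let $C[\ell^i]$ be the kernel of $\ell^i$. The following properties are first order, so they are inherited from $A_j$:
\begin{itemize}
\item $|C/\ell C|=|C[\ell]|=\ell$;
\item $U$ acts simply transitively on $C\setminus\ell C$;
\item some element of $U$ acts as multiplication by a fixed primitive root modulo $\ell^2$.
\end{itemize}

Suppose that the elements of $C\setminus\ell C$ have infinite order. Then all torsion lies in $\ell C$, so $C[\ell^i]$ is cyclic of order $\ell^i$ for every $i$. Put $H_k=C[\ell^{n_k'}]$. By Theorem \ref{lifting} and Proposition \ref{gap}, $W'$ is exact over $\prod_{\omega'} H_k$. The representations are semisimple. After removing the fixed vectors of $C[\ell]$, which have dimension $o(n_k')$, they involve a set of $O(n_k')$ characters, all faithful.

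The group $\Aut(H_k)$ acts freely on the faithful characters and has size exponential in $n_k'$. So some automorphism moves our set of characters off itself. This automorphism is induced by an element of $U$, which gives an isomorphism from the non-zero module $W'$ to its twist. That contradicts Corollary \ref{exact}(2).

Hence the elements of $C\setminus\ell C$ have a common finite order. They generate $C$, so $C$ has finite exponent. Thus $C=\mathbb Z/\ell^{j'}\oplus C_0$, with $C_0$ of exponent prime to $\ell$. Comparing the orders of $(1,0)$ and $(1,a)$ shows that $C_0=0$. Simple transitivity then gives $U=\Aut(C)$. So $E_k'\cong A_{\mathbf j'}$.

This group has a chain of normal subgroups with successive indices at most $\ell$. By Theorem \ref{lifting}, $W'$ is exact over $E'$. Remove the fixed vectors of the $\zeta_i$, which form invariant summands of dimension $o(n_k')$, and apply (S1). Finally, Proposition \ref{gap} forces $\dim_{\omega'}S_{\mathbf j'}>0$, since otherwise there would be submodules of arbitrarily small positive dimension. So $\dim M'$ is bounded, and hence constant along $\omega'$.
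\end{proof}

We now view $M$ and $M'$ as finite-dimensional spaces over $\K$ and $\K'$.

\begin{cor}\label{centralizers}
The isometry groups of $M$ and $M'$ are isomorphic. Here $M$ and $M'$ carry non-degenerate forms of the types of $G$ and $G'$ respectively, with no form in the linear type, and the form on $M$ is hyperbolic.
\end{cor}
\begin{proof}
By Proposition \ref{corner}, $\Phi$ maps $\Gamma(z_1)\cap C_G(E)$ onto $\Gamma(z_1')\cap C_{G'}(E')$. The second group consists of the isometries of $W'$ that commute with $E'$. By Theorem \ref{model}, Corollary \ref{exact}(2) and Schur's lemma, the $E'$-endomorphisms of $W'$ are the maps $1\otimes a$ with $a\in\End(M')$. Such a map is zero only if $a=0$, since $\dim_{\omega'}S_{\mathbf j'}>0$.

A form on $W'$ is an $E'$-isomorphism onto the dual or conjugate dual. By the same argument, it is the tensor product of the standard form on $S_{\mathbf j'}$ and a non-degenerate form on $M'$. The first factor is symmetric or hermitian, so the second has the symmetry of the form on $V'$. Thus $\Gamma(z_1')\cap C_{G'}(E')$ is the isometry group of $M'$. The same reasoning applies in $G$, where $V_+$ and $V_-$ show that $M$ is hyperbolic.

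It remains to see that the form on $M'$ is alternating when $G'$ is symplectic of characteristic two. Since $\ell-1$ divides $r$, there is $a\in GL_r(K_k)$ of order $\ell$ without non-zero fixed vectors. Put $z=\iota(1\otimes a)$, which lies in $\Gamma(z_1)\cap C_G(E)$. Then $z_1\in\Gamma(z)$, so $z_1'\in\Gamma(\Phi(z))$. Hence $\Phi(z)$ fixes no non-zero vector of $M'$. The field $\K'$ is perfect, so there is a unique $v_0\in M'$ with $(v,v)=(v,v_0)^2$ for all $v$. Every isometry fixes $v_0$, and therefore $v_0=0$.
\end{proof}

\section{The main result}

We use the classical isomorphism theorem in the following form. Suppose that two simple groups arising from quasi-split classical groups are isomorphic, and that one of them has rank at least five. Then their fields are isomorphic, and their twisted Dynkin types agree, except possibly for the pair $B_r,C_r$ in characteristic two. See \cite{Ar} for finite fields and \cite[\S8]{BT} for infinite fields.

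\begin{te}\label{main}
If $G$ and $G'$ are isomorphic as abstract groups, then:
\begin{enumerate}
\item they have the same type;
\item the fields $\K$ and $\K'$ are isomorphic;
\item for every odd prime $\ell$ different from the characteristic of $\K$,
\[\lim_{k\to\omega}\log n_k=\lim_{k\to\omega'}\log n_k'\qquad\text{in }\ \mathbb R/(\log\ell)\mathbb Z.\]
\end{enumerate}
\end{te}
\begin{proof}
Apply Corollary \ref{centralizers}. The isometry group of $M$ has a subnormal series with one non-abelian simple factor, all other factors being abelian. That factor has type $A_{r-1}$, ${}^2A_{2r-1}$, $C_r$ or $D_r$, according to the type of $G$, and $r\geqslant6$.

The isometry group of $M'$ is quasi-split, because forms occur only over ultraproducts of finite fields. So it has a subnormal series whose non-abelian factors are simple groups of Lie type. By Schreier's refinement theorem, one of them is isomorphic to the simple factor for $M$. Type $B_r$ in characteristic two does not occur. The classical isomorphism theorem therefore gives (1), (2) and $\dim M'=d$.

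By (2), the prime fixed in the introduction may be any $\ell$ as in (3). By (S3) and the description of the forms in Corollary \ref{centralizers}, both $z_1$ and $z_1'$ are divisible. Both have length less than $1/(4c^2)$. Proposition \ref{length}, applied to $\Phi$ and to $\Phi^{-1}$, gives $\|z_1'\|=\|z_1\|=\tau$. In other words,
\[\lim_{k\to\omega}\frac{d(\ell-1)^4\ell^{4j-4}}{n_k}=\tau=\lim_{k\to\omega'}\frac{d(\ell-1)^4\ell^{j_1'+\dots+j_4'-4}}{n_k'}.\]
So both limits in (3) equal $\log(d(\ell-1)^4/\tau)$ modulo $\log\ell$.
\end{proof}

\begin{cor}
Consider metric ultraproducts of finite simple linear, unitary, symplectic and orthogonal groups of unbounded rank. Two of them from different families can be isomorphic only if one is symplectic, the other is orthogonal, and both have characteristic two. In that case isomorphisms do occur.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with the identifications of Section 1.2.
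\end{proof}

In particular, for odd $q$, a metric ultraproduct of groups $PSp_{2m}(q)$ of unbounded rank is never isomorphic to one of groups $P\Omega^{\vp}_n(q)$, whatever the dimensions and the ultrafilters.

\begin{cor}
Fix a type, the fields $K_k$, the sequence $n_k$ and the ultrafilter. For real $s>0$, let $G_s$ be an ultraproduct in dimensions $2\lfloor sn_k\rfloor$. Then the groups $G_s$ are pairwise non-isomorphic. Consequently, over every field there are at least $2^{\aleph_0}$ non-isomorphic universal linear sofic groups, and at least $2^{\aleph_0}$ non-isomorphic rank ultraproducts of matrix rings.
\end{cor}
\begin{proof}
If $G_s\cong G_{s'}$, then Theorem \ref{main}(3) gives $s/s'\in\ell^{\mathbb Z}$ for two different primes $\ell$. So $s=s'$. In the linear type, $\tilde G_s$ is the group of units of the rank ultraproduct of the matrix rings. Since $G_s$ is simple and non-abelian, it is the quotient of $\tilde G_s$ by its centre. An isomorphism between two of the rings, or between two of the groups $\tilde G_s$, therefore induces one between the groups $G_s$.
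\end{proof}

\end{document}
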